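\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rea}{\mathbf{R}}
\newcommand{\ints}{\mathbf{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dimh}{dim_H}

\title[Dvoretzky's problem for random limsup sets]
{Dvoretzky's problem for random limsup sets with arbitrarily
distributed centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a Souslin set in
$\mathbf{R}^d$ to be covered infinitely often by Euclidean balls whose
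centres are drawn independently from an arbitrary probability measure.
The radii may be $cn^{-\alpha}$, or any other sequence that decreases
regularly. The condition is that an explicit capacity vanishes, and a
similar condition determines the Hausdorff dimension of the part that is
not covered. For natural measures on strongly separated self-similar sets
we obtain the critical radii, including the logarithmic correction.
\end{abstract}

\maketitle

\section{Introduction}

Place arcs of lengths $l_1 \geq l_2 \geq \ldots$ independently and
uniformly on a circle of length $1$. A.~Dvoretzky \cite{Dvoretzky}
noticed that some point may escape even though each given point is almost
surely covered, and he asked which lengths cover the entire circle. The
answer, due to L.~Shepp \cite{Shepp}, is sensitive to very small changes.
For instance, the lengths $l_n = n^{-1}(1 - a/\log n)$ cover if and only
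if $a \leq 1$. J.-P.~Kahane \cite{Kahane} went on to show that a compact
subset of the circle is almost surely covered exactly when it has zero
capacity for the kernel that arises in the second moment method of
P.~Billard \cite{Billard}.

These proofs use the order of the line. Kahane extended his theorem to
homothetic simplices in higher dimensions, but left the case of balls
open. Recently, Y.~Zhou \cite{Zhou} found the condition for uniformly
distributed balls to cover the whole $d$-dimensional torus.

F.~Ekstr\"om and T.~Persson \cite{EP} considered balls of radii
$n^{-\alpha}$ whose centres are distributed according to a completely
arbitrary measure $\mu$ on $\rea^d$, and estimated the Hausdorff
dimension of the limsup set. The formula that they conjectured was proved
for a range of $\alpha$ by E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a,
M.~Myllyoja and \"O.~Stenflo \cite{JJMS}. In general it is only a lower
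bound, as shown by E.~J\"arvenp\"a\"a, Myllyoja and S.~Seuret \cite{JMS}.
Dvoretzky's question for non-uniform centres was studied by A.-H.~Fan and
D.~Karagulyan \cite{FK} for absolutely continuous measures on the circle.
R.~Anttila and Myllyoja \cite{AM} then answered it for all measures on
the line, using a capacity like Kahane's. In $\rea^d$ they determined the
critical exponent $\alpha$ for the radii $cn^{-\alpha}$. At this exponent
the answer may depend on $c$, and to our knowledge no criterion has been
published when $d \geq 2$.

Here we solve Dvoretzky's problem for the model of Ekstr\"om and Persson,
in every dimension, for every measure and for every Souslin set. We also
find the Hausdorff dimension of the complement of the limsup set. The
radii can be much more general than $cn^{-\alpha}$, but they must
decrease regularly. We prove nothing for irregular radii, which are
allowed in the special cases treated in \cite{AM} and \cite{Zhou}.

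The proof compares the balls with percolation on a tree, for which
R.~Lyons \cite{Lyons} has given a capacity criterion. Positive
association of Poisson processes was used for a similar purpose by Zhou,
and the comparison of energies in $\rea^d$ with energies on the dyadic
tree is known from the work of R.~Pemantle and Y.~Peres \cite{PP}. For a
general measure we need a different tree. The expected number of balls
of a given size near a point can be arbitrarily large, and their
boundaries can be almost parallel. The gaps between the balls are then
thin and curved, with directions and proportions that change from place
to place and from scale to scale. Our main observations are that these
shapes become unit balls of norms after lifting $\rea^d$ to a paraboloid,
and that any increasing family of norms admits nested partitions with
uniformly bounded geometry.

\section{Results}

Let $\mu$ be a Borel probability measure on $\rea^d$, and let
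$\omega_1, \omega_2, \ldots$ be independent points with distribution
$\mu$. Given a sequence $(r_n)$ that decreases strictly to $0$, let
\[
E = \limsup_n \overline{B}(\omega_n, r_n).
\]
Call $(r_n)$ \emph{regular} if there is a constant $D$ such that
\begin{equation} \label{eq:regular}
r_n - r_{n+1} \leq D (r_m - r_{m+1})
\qquad \text{whenever } r_{n+1} \leq 2 r_m.
\end{equation}
Examples are $cn^{-\alpha}(\log n)^\beta$ with $\alpha > 0$, and
$\exp(-cn^\beta)$ with $0 < \beta \leq 1$. Finitely many terms may be
changed without affecting Theorems~\ref{thm:cover} and~\ref{thm:dim}.

The \emph{energy} of a measure $\sigma$ with respect to a kernel
$G \colon \rea^d \times \rea^d \to [0, \infty]$ is
$I_G(\sigma) = \iint G \dd\sigma \dd\sigma$. The \emph{capacity}
$\capa_G A$ is the supremum of $1/I_G(\sigma)$ over the probability
measures $\sigma$ whose support is a compact subset of $A$. Let
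\[
G_\mu(x, y) = \exp \sum_{n=1}^\infty
\mu\bigl(B(x, r_n) \cap B(y, r_n)\bigr).
\]

\begin{theorem} \label{thm:cover}
Let $\mu$ be any Borel probability measure on $\rea^d$, let $(r_n)$ be
regular and let $A \subset \rea^d$ be a Souslin set. Then
\[
\Prob(A \subset E) =
\begin{cases}
1 & \text{if } \capa_{G_\mu} A = 0, \\
0 & \text{if } \capa_{G_\mu} A > 0.
\end{cases}
\]
\end{theorem}

For $t \geq 0$, let $G^{(t)}(x, y) = G(x, y) |x - y|^{-t}$, and let $C_t$
be the capacity with respect to the Riesz kernel $|x - y|^{-t}$.

\begin{theorem} \label{thm:dim}
Under the same assumptions, $C_t(A \setminus E)$ is almost surely
positive if\/ $\capa_{G_\mu^{(t)}} A > 0$, and almost surely zero
otherwise. In particular, if\/ $\capa_{G_\mu} A > 0$ then almost surely
\[
\dimh (A \setminus E) =
\sup \bigl\{ t \geq 0; \, \capa_{G_\mu^{(t)}} A > 0 \bigr\}.
\]
\end{theorem}

Since $C_0(F) > 0$ means that $F$ is non-empty, Theorem~\ref{thm:cover}
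is the case $t = 0$ of Theorem~\ref{thm:dim}. Both are proved in
Section~\ref{sec:main}, and the proof applies to open balls as well.

They are derived from an estimate for Poisson processes which is uniform
in the distribution of the centres. Identify
$(z, r) \in \rea^d \times (0, \infty)$ with the open ball $B(z, r)$. A
measure $\Lambda$ on the set of balls is \emph{$D$-regular} if
$\Lambda\{r > \varepsilon\} < \infty$ for every $\varepsilon > 0$, and
$\mathrm{d}\Lambda = h(z, r) \dd\lambda(z) \dd r$, where $\lambda$ is a
$\sigma$-finite measure and $h$ is a non-negative Borel function such
that
\begin{equation} \label{eq:h}
h(z, r') \leq D h(z, r) \qquad \text{whenever } r' \geq r/2.
\end{equation}
Let $G_\Lambda(x, y) = \exp \Lambda\{B; \, x, y \in B\}$.

\begin{theorem} \label{thm:poisson}
Let $\Lambda$ be $D$-regular, and let $Y$ be the set of points that lie
in no ball of a Poisson process with intensity $\Lambda$. Then for every
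compact set $K \subset \rea^d$,
\[
\capa_{G_\Lambda} K \leq \Prob(K \cap Y \neq \emptyset)
\leq C \capa_{G_\Lambda} K,
\]
where $C$ depends only on $d$ and $D$.
\end{theorem}

The proof is in Section~\ref{sec:poisson} and uses the lemmas of
Sections~\ref{sec:partitions}--\ref{sec:energy}.

\subsection{An example}

The criterion is precise enough to give the analogue, for singular
measures, of Shepp's threshold $a \leq 1$. On the line, the critical
constant $c_*$ below was determined in \cite{AM}.

\begin{example} \label{example}
Let $K \subset \rea^d$ be the attractor of contracting similarities
$f_1, \ldots, f_M$ with ratios $\rho_1, \ldots, \rho_M$, where
$M \geq 2$ and the sets $f_i(K)$ are disjoint. Let $s = \dimh K$ and let
$\mu$ be the self-similar measure with weights $\rho_i^s$. For
$x \in f_i(K)$, put
\[
Tx = f_i^{-1}(x), \qquad
\varphi(x) = \int_{K \setminus f_i(K)} |z - x|^{-s} \dd\mu(z), \qquad
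\chi(x) = -\log \rho_i.
\]
Write $\Ptop$ for the topological pressure with respect to $T$. Let $c_*$
be the solution of $\Ptop(-c_* \varphi) = 0$, and let $\nu$ be the
invariant Gibbs measure of $-c_* \varphi$. Suppose that for large $n$,
\[
r_n^s = \frac{c}{n} \Bigl( 1 - \frac{a}{\log n} \Bigr),
\]
where $c > 0$ and $a \in \rea$. Then $K \subset E$ almost surely if and
only if
\[
c > c_*, \qquad \text{or} \qquad
c = c_* \text{ and } a \leq \frac{s}{\dimh \nu}.
\]
If $c < c_*$, then $\dimh(K \setminus E)$ is almost surely the solution
$t$ of $\Ptop(-c\varphi - t\chi) = 0$. These statements are proved in
Section~\ref{sec:example}.
\end{example}

\subsection{Some conventions, definitions and facts}

Probability spaces are taken to be complete. We write $a \vee b$ for
$\max(a, b)$. The notation $a \lesssim b$ means that $a \leq Cb$, and
$a \asymp b$ means that $a \lesssim b \lesssim a$. In
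Sections~\ref{sec:trees}--\ref{sec:poisson}, all constants depend only on
$d$ and $D$.

When a sequence of partitions is considered, each cell is thought of as
carrying its level. Thus a set that occurs at two levels counts as two
cells. The sequence is \emph{nested} if each partition refines the one
before it. Three known results will be used.

\begin{enumerate}[label=(\Alph*)]
\item \label{fact:fkg}
\emph{The Harris--FKG inequality} \cite[Theorem~20.4]{LP}. If
$A_1, \ldots, A_j$ are increasing events for a Poisson process, then
$\Prob(\bigcap_i A_i) \geq \prod_i \Prob(A_i)$.

\item \label{fact:lyons}
\emph{Lyons' theorem} \cite{Lyons}. Retain the edges of a finite rooted
tree independently, with arbitrary positive probabilities, and let
$\pi(\xi)$ be the probability that the vertex $\xi$ is connected to the
root. There is a probability measure $\sigma$ on the leaves such that the
probability that some leaf is connected to the root is at most
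\[
2 \Bigl( \sum_{\xi, \eta}
\frac{\sigma(\xi) \sigma(\eta)}{\pi(\xi \wedge \eta)} \Bigr)^{-1},
\]
where $\xi \wedge \eta$ is the last common ancestor of $\xi$ and $\eta$.

\item \label{fact:choquet}
If $Y$ is a random closed subset of $\rea^d$ and $A$ is a Souslin set,
then $\Prob(A \cap Y \neq \emptyset)$ is the supremum of
$\Prob(K \cap Y \neq \emptyset)$ over compact $K \subset A$. This is a
case of Choquet's capacitability theorem \cite[Section~30]{Kechris}.
\end{enumerate}

\section{A lemma about nested partitions} \label{sec:partitions}

For a single norm on $\rea^m$ it is easy to find a partition into sets of
bounded diameter such that each unit ball meets boundedly many of them.
The next lemma does this for an increasing family of norms, in a nested
way. The norms may grow at unrelated rates in different directions, so
the cells need not shrink from one level to the next.

\begin{lemma} \label{lem:partitions}
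Let $K$ be a compact metric space, let $\iota \colon K \to \rea^m$ be
continuous, and let $(\cQ_k)_{k_0 \leq k \leq k_1}$ be nested finite
Borel partitions of $K$. Suppose that each cell $Q$ is given a norm $p_Q$
on $\rea^m$, and that $p_Q \geq p_{\hat Q}$ when $\hat Q$ is the parent
of $Q$. Then there are nested finite Borel partitions
$(\cP_k)_{k_0 \leq k \leq k_1}$ such that $\cP_k$ refines $\cQ_k$, and
for every $Q \in \cQ_k$,
\begin{enumerate}[label=\roman*)]
\item if $P \in \cP_k$ and $P \subset Q$, then the $p_Q$-diameter of
$\iota(P)$ is at most $C_m$,
\item a $p_Q$-ball of radius $R \geq 1$ meets $\iota(P)$ for at most
$C_m R^m$ of the cells $P \in \cP_k$ that are included in $Q$.
\end{enumerate}
The constant $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
The proof is by induction on $m$. For $m = 0$, take $\cP_k = \cQ_k$. For
$m \geq 1$, let $e$ be the last coordinate vector and let $v'$ denote the
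first $m - 1$ coordinates of $v \in \rea^m$. The quotient norms
\[
p'_Q(v') = \min_{\tau \in \rea} p_Q(v + \tau e)
\]
also increase from parent to child. Let $(\cP'_k)$ be the partitions that
the induction hypothesis gives for these norms and the map
$x \mapsto \iota(x)'$.

Let $a_Q$ be the integer power of $2$ such that
$a_Q \leq p_Q(e) < 2a_Q$. By the Hahn--Banach theorem there is a linear
functional $f_Q$ such that
\[
f_Q(e) = 1 \qquad \text{and} \qquad a_Q |f_Q| \leq p_Q.
\]
Choose these functionals starting from level $k_0$, and take
$f_Q = f_{\hat Q}$ whenever $a_Q = a_{\hat Q}$. This is permitted since
$p_Q \geq p_{\hat Q}$.

Given $v$, choose $u$ such that $u' = v'$ and $p_Q(u) = p'_Q(v')$. Then
$v = u + (f_Q(v) - f_Q(u)) e$, and hence
\begin{equation} \label{eq:split}
p_Q(v) \leq 3 p'_Q(v') + 2 a_Q |f_Q(v)|.
\end{equation}
The functional $f_{\hat Q} - f_Q$ vanishes at $e$ and so has the same
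value at $u$ and $v$. Therefore
\begin{equation} \label{eq:tilt}
|(f_{\hat Q} - f_Q)(v)| \leq 2 p'_Q(v') / a_{\hat Q}.
\end{equation}

Let $L = 4C_{m-1} + 2$. Starting from level $k_1$, we define functions
$\ell_k \colon K \to \rea$ such that for $x \in Q \in \cQ_k$,
\begin{equation} \label{eq:label}
\ell_k(x) \in a_Q^{-1} \ints \qquad \text{and} \qquad
|\ell_k(x) - f_Q(\iota(x))| \leq L / a_Q.
\end{equation}
For $k = k_1$, round $f_Q(\iota(x))$ down to $a_Q^{-1} \ints$. Suppose
that $\ell_{k+1}$ has been defined, and let $Q \in \cQ_{k+1}$. If
$a_Q = a_{\hat Q}$, put $\ell_k = \ell_{k+1}$ on $Q$. Otherwise
$a_Q \geq 2 a_{\hat Q}$. In this case choose a point $x_{P'}$ in each
cell $P' \in \cP'_{k+1}$ included in $Q$, and for $x \in P'$ let
$\ell_k(x)$ be the number
\[
\ell_{k+1}(x) + (f_{\hat Q} - f_Q)(\iota(x_{P'}))
\]
rounded down to $a_{\hat Q}^{-1} \ints$. By \eqref{eq:tilt} and the
induction hypothesis,
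\[
|\ell_k(x) - f_{\hat Q}(\iota(x))|
\leq \frac{1}{a_{\hat Q}} + \frac{L}{a_Q} + \frac{2C_{m-1}}{a_{\hat Q}}
\leq \frac{L}{a_{\hat Q}}.
\]
Thus \eqref{eq:label} holds at level $k$ in both cases.

Let $\cP_k$ consist of the non-empty intersections of the cells of
$\cP'_k$ with the level sets of $\ell_k$. By construction $\ell_k$ is
constant on each cell of $\cP_{k+1}$, so these partitions are nested. By
\eqref{eq:split} and \eqref{eq:label}, the diameter in \emph{i)} is at
most $3C_{m-1} + 4L$. The points of $Q$ that $\iota$ maps into a given
$p_Q$-ball of radius $R$ lie in at most $C_{m-1} R^{m-1}$ cells of
$\cP'_k$, and $\ell_k$ takes at most $2R + 2L + 1$ values on them. This
proves \emph{ii)}.
\end{proof}

\section{Trees and Poisson balls} \label{sec:trees}

In this section and the next two, $\Lambda$ is $D$-regular and
$K \subset \rea^d$ is compact and non-empty. For $k \in \ints$ and a
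non-empty bounded set $F$, let
\[
\cB_k(F) = \Bigl\{ (z, r); \,
r > 2^{-k} \vee \sup_{x \in F} |z - x| \Bigr\}
\qquad \text{and} \qquad
V_k(F) = \Lambda(\cB_k(F)).
\]
Write $V_k(x)$ and $V_k(x, y)$ when $F$ is $\{x\}$ or $\{x, y\}$. The
kernel $G_k(x, y) = \exp V_k(x, y)$ is bounded, and it is lower
semicontinuous by Fatou's lemma. It increases to $G_\Lambda$ as
$k \to \infty$.

Nested finite partitions $(\cP_k)_{k_0 \leq k \leq k_1}$ of $K$ form a
tree once a root $o$ is added above level $k_0$. For $P \in \cP_k$, let
$\cB(P) = \cB_k(P)$ and $v(P) = V_k(P)$. Let also $\cB(o) = \emptyset$
and $v(o) = 0$. The sets $\cB(P)$ increase along every branch. For
$x, y \in K$, let $x \wedge y$ be the last common ancestor of the leaves
that contain $x$ and $y$.

\begin{lemma} \label{lem:tree}
For every such tree there is a probability measure $\sigma$ on $K$ such
that
\[
\Prob(K \cap Y \neq \emptyset)
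\iint e^{v(x \wedge y)} \dd\sigma(x) \dd\sigma(y) \leq 2.
\]
\end{lemma}

\begin{proof}
Call a set of balls \emph{vacant} if it contains no ball of the Poisson
process. For a vertex $P$, let $H_P$ be the event that
$\cB(P') \setminus \cB(P)$ is vacant for some leaf $P'$ that descends
from $P$ or equals $P$. If $x \in K \cap Y$ and $P'$ is the leaf
containing $x$, then $\cB(P')$ is vacant. Thus
$\Prob(K \cap Y \neq \emptyset) \leq \Prob(H_o)$.

If $P$ is a leaf then $\Prob(H_P) = 1$. Otherwise $H_P$ is the union,
over the children $S$ of $P$, of the decreasing events
\[
H_S \cap \{ \cB(S) \setminus \cB(P) \text{ is vacant} \}.
\]
Such an event has probability $e^{v(P) - v(S)} \Prob(H_S)$, since $H_S$
depends only on balls outside $\cB(S)$. Applying \ref{fact:fkg} to the
complements gives
\[
\Prob(H_P) \leq
1 - \prod_S \bigl( 1 - e^{v(P) - v(S)} \Prob(H_S) \bigr).
\]
Now retain each edge $(P, S)$ independently with probability
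$e^{v(P) - v(S)}$. The probabilities that a vertex is connected to a leaf
below it satisfy the same recursion, with equality. By induction from the
leaves, $\Prob(H_o)$ is at most the probability that the root is
connected to a leaf. The lemma follows from \ref{fact:lyons}, with
$\pi(P) = e^{-v(P)}$, by placing the mass of each leaf at one of its
points.
\end{proof}

\section{Lemmas about the energy integral} \label{sec:energy}

We now construct a tree for which the energy in Lemma~\ref{lem:tree}
dominates the energy with respect to $G_n$. Fix $k_0$ such that
$\Lambda\{r > 2^{-k_0}\} \leq 1$, and fix $n > k_0$. For
$k_0 \leq k \leq n + 1$, let $\cQ_k$ consist of the non-empty
intersections of $K$ with the half-open dyadic cubes of side $2^{-k}$.

Let $\iota(x) = (x, |x|^2) \in \rea^{d+1}$. For $z \in \rea^d$ and
$u = (u', u_{d+1}) \in \rea^{d+1}$, let
$L_z(u) = u_{d+1} - 2 z \cdot u'$. Then
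\begin{equation} \label{eq:lift}
L_z(\iota(x) - \iota(y)) = |z - x|^2 - |z - y|^2.
\end{equation}
For $Q \in \cQ_k$, choose $x_Q \in Q$, let
$r_Q(z) = |z - x_Q| + 2^{-k}$, and define the seminorm
\[
q_Q(u) = \int \frac{h(z, r_Q(z))}{r_Q(z)} \, |L_z(u)| \dd\lambda(z).
\]
It is finite, because $|L_z(u)| / r_Q(z)$ is bounded in $z$ and
$h(z, r_Q(z)) \leq D h(z, r)$ for $2^{-k-1} < r \leq 2^{-k}$.

By \eqref{eq:h}, if $r' \gtrsim r$ then $h(z, r') \lesssim h(z, r)$. It
follows that $q_{Q'} \lesssim q_Q$ when $Q'$ is an ancestor of $Q$, and
that $q_{Q'} \asymp q_Q$ when $Q, Q' \in \cQ_k$ are within distance
$2^{-k+3}$ of each other. Take $\varepsilon > 0$ such that
$\varepsilon |\iota(x) - \iota(y)| \leq 1$ for all $x, y \in K$, and let
\[
p_Q(u) = \varepsilon |u| + \max_{Q'} q_{Q'}(u),
\]
where the maximum is over $Q$ and its ancestors. These norms increase
from parent to child, and
\begin{equation} \label{eq:pq}
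q_Q \leq p_Q, \qquad
p_Q(\iota(x) - \iota(y)) \lesssim 1 + q_Q(\iota(x) - \iota(y))
\quad \text{for } x, y \in K.
\end{equation}
Let $(\cP_k)_{k_0 \leq k \leq n+1}$ be given by
Lemma~\ref{lem:partitions}, with $m = d + 1$.

The first lemma says that the cells are small enough for little intensity
to be lost when a point is replaced by its cell.

\begin{lemma} \label{lem:small}
If $x \in P \in \cP_k$, then $V_k(x) - v(P) \lesssim 1$.
\end{lemma}

\begin{proof}
Let $Q \in \cQ_k$ include $P$. Fix a centre $z$, and let $a = |z - x|$
and $b = \sup_{y \in P} |z - y|$. The contribution of $z$ to
$V_k(x) - v(P)$ is
\[
\int_{a \vee 2^{-k}}^{b \vee 2^{-k}} h(z, r) \dd r
\lesssim \frac{h(z, r_Q(z))}{r_Q(z)} (b^2 - a^2).
\]
Indeed, the integral vanishes unless $b > 2^{-k}$. In that case both
endpoints are comparable to $r_Q(z)$, and the length of the interval is
at most $b - a \leq (b^2 - a^2)/b$.

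By Auerbach's lemma, $\rea^{d+1}$ has a basis $e_1, \ldots, e_{d+1}$ with
$p_Q(e_i) = 1$, in which the coordinates of each vector $u$ have absolute
value at most $p_Q(u)$. By \eqref{eq:lift} and property \emph{i)} of
Lemma~\ref{lem:partitions},
\[
b^2 - a^2 = \sup_{y \in P} L_z(\iota(y) - \iota(x))
\lesssim \sum_{i=1}^{d+1} |L_z(e_i)|.
\]
Integrating in $z$ gives
$V_k(x) - v(P) \lesssim \sum_i q_Q(e_i) \leq d + 1$.
\end{proof}

The second lemma will show that nearby cells interact weakly when they
are far apart in the norm $p_Q$.

\begin{lemma} \label{lem:decay}
If $x \in Q \in \cQ_{k+1}$ and $|x - y| \leq 2^{-k+2}$, then
\[
V_{k+1}(x) + V_{k+1}(y) - 2 V_k(x, y) \gtrsim q_Q(\iota(x) - \iota(y)).
\]
\end{lemma}

\begin{proof}
Fix $z$, let $a \leq b$ be the numbers $|z - x|$ and $|z - y|$, and let
$R = b \vee 2^{-k}$. Then $R \asymp r_Q(z)$. The contribution of $z$ to
the left side is
\[
\int_{a \vee 2^{-k-1}}^{R} h(z, r) \dd r +
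\int_{b \vee 2^{-k-1}}^{R} h(z, r) \dd r.
\]
The first interval has length at least
$\min(b - a, R/2) \geq (b - a)/2$, and on it
$h(z, r) \geq h(z, R)/D$. The contribution is therefore at least
\[
\frac{h(z, R)}{4DR} (b^2 - a^2) \asymp
\frac{h(z, r_Q(z))}{r_Q(z)} \, |L_z(\iota(x) - \iota(y))|,
\]
and it remains to integrate in $z$.
\end{proof}

\begin{lemma} \label{lem:energy}
For every probability measure $\sigma$ on $K$,
\[
I_{G_n}(\sigma) \lesssim
\iint e^{v(x \wedge y)} \dd\sigma(x) \dd\sigma(y).
\]
\end{lemma}

\begin{proof}
Let $\Delta_k = V_k - V_{k-1}$. Thus $\Delta_k(x, y)$ is the
$\Lambda$-measure of the balls that contain $x$ and $y$ and have radius
in $(2^{-k}, 2^{-k+1}]$. By the choice of $k_0$,
\begin{equation} \label{eq:telescope}
G_n(x, y) \leq e + \sum_{k = k_0 + 1}^n
\min(1, \Delta_k(x, y)) \, e^{V_k(x, y)}.
\end{equation}

Fix $k$ in this range. For $P, P' \in \cP_{k+1}$, let
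\begin{align*}
\beta(P) &= \min \Bigl( 1, \, \sup_{x \in P} \Delta_k(x) \Bigr), \\
M(P, P') &= \sup \, \exp \Bigl( V_k(x, y) - \frac{v(P) + v(P')}{2} \Bigr).
\end{align*}
The last supremum is over $x \in P$ and $y \in P'$ with
$|x - y| \leq 2^{-k+2}$, and it is $0$ if there are no such points. On
$P \times P'$, the $k$th term in \eqref{eq:telescope} is at most
\[
M(P, P') \bigl( \beta(P) e^{v(P)} \bigr)^{1/2}
\bigl( \beta(P') e^{v(P')} \bigr)^{1/2}.
\]

We claim that the symmetric matrix $M$ has bounded row sums. Fix $P'$ and
a point $y_0 \in P'$. Only boundedly many $Q \in \cQ_{k+1}$ lie within
distance $2^{-k+2}$ of $P'$. For each of them, $q_Q$ is comparable to the
seminorm of the cell of $\cQ_{k+1}$ that includes $P'$, so that
$\iota(P')$ has bounded $p_Q$-diameter by \eqref{eq:pq}. Hence
Lemmas~\ref{lem:small} and~\ref{lem:decay} together with \eqref{eq:pq}
give a constant $\kappa > 0$ such that for $P \subset Q$,
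\[
M(P, P') \lesssim
\exp \Bigl( -\kappa \inf_{x \in P} p_Q(\iota(x) - \iota(y_0)) \Bigr).
\]
By property \emph{ii)} of Lemma~\ref{lem:partitions},
$\sum_P M(P, P') \lesssim \sum_{R=1}^\infty R^{d+1} e^{-\kappa R}
\lesssim 1$, as claimed.

Integrating \eqref{eq:telescope} and using the inequality
$2ab \leq a^2 + b^2$ now gives
\begin{equation} \label{eq:schur}
I_{G_n}(\sigma) \lesssim 1 + \sum_{k = k_0 + 1}^n \,
\sum_{P \in \cP_{k+1}} \beta(P) e^{v(P)} \sigma(P)^2.
\end{equation}

Let $j$ be the least integer such that $2^j \geq 2 + \sqrt{d}$. For
$P \in \cP_{k+1}$, let $P^*$ be its ancestor at level $k - j - 1$, or the
root if there is no such level. If $x \in P$, then every ball $(z, r)$
such that
\[
|z - x| < 2^{-k+1} \qquad \text{and} \qquad 2^{j-k} < r \leq 2^{j-k+1}
\]
belongs to $\cB(P) \setminus \cB(P^*)$. By \eqref{eq:h}, these balls have
$\Lambda$-measure at least a constant times $\Delta_k(x)$. Thus
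$v(P) - v(P^*) \gtrsim \beta(P)$, and since $\beta(P) \leq 1$,
\[
\beta(P) e^{v(P)} \lesssim e^{v(P)} - e^{v(P^*)}.
\]
For given $x$ and $y$, the sum of the right side over the cells $P$ that
contain both points telescopes, and it is at most
$(j + 2) e^{v(x \wedge y)}$. Integrating this with respect to
$\sigma \times \sigma$ bounds the sum in \eqref{eq:schur}. The term $1$
is absorbed since $v \geq 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:poisson}} \label{sec:poisson}

The lower bound is Billard's argument. Let $\sigma$ be a probability
measure on $K$, let $Y_k$ be the set of points that lie in no ball of the
process with radius greater than $2^{-k}$, and let
\[
Z_k = \int_{Y_k} e^{V_k(x)} \dd\sigma(x).
\]
Since $\Prob(x, y \in Y_k) = \exp(V_k(x, y) - V_k(x) - V_k(y))$, the
variable $Z_k$ has mean $1$ and second moment $I_{G_k}(\sigma)$. By the
Cauchy--Schwarz inequality,
$\Prob(K \cap Y_k \neq \emptyset) \geq 1 / I_{G_\Lambda}(\sigma)$. The
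compact sets $K \cap Y_k$ decrease to $K \cap Y$, so the same bound holds
for $K \cap Y$.

For the upper bound, let $p = \Prob(K \cap Y \neq \emptyset)$ and assume
that $p > 0$. By Lemmas~\ref{lem:tree} and~\ref{lem:energy}, for every
$n > k_0$ there is a probability measure $\sigma_n$ on $K$ such that
$I_{G_n}(\sigma_n) \leq C/p$. Let $\sigma$ be a weak limit of a
subsequence of $(\sigma_n)$. Each $G_k$ is lower semicontinuous, and
$G_k \leq G_n$ for $n \geq k$, so $I_{G_k}(\sigma) \leq C/p$ for every
$k$. By monotone convergence $I_{G_\Lambda}(\sigma) \leq C/p$, and hence
$p \leq C \capa_{G_\Lambda} K$. \qed

\section{Proofs of Theorems~\ref{thm:cover} and~\ref{thm:dim}}
\label{sec:main}

A set has positive capacity if and only if its intersection with some
ball has, so $A$ may be assumed to be bounded.

\begin{lemma} \label{lem:poissonlimsup}
Let $\Lambda$ be $D$-regular, and let $E_\Lambda$ be the set of points
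that lie in infinitely many balls of a Poisson process with intensity
$\Lambda$. Let $A$ be a bounded Souslin set and let $t \geq 0$. Then
$C_t(A \setminus E_\Lambda) > 0$ with positive probability if and only
if\/ $\capa_{G_\Lambda^{(t)}} A > 0$.
\end{lemma}

\begin{proof}
Let $Y^j$ be the set of points that lie in no ball of radius at most
$1/j$. Almost surely only finitely many balls are larger than $1/j$, so
the complement of $E_\Lambda$ is $\bigcup_j Y^j$. With positive
probability, and independently of $Y^j$, there are no such balls, and
then $Y^j = Y$. It is therefore enough to prove the statement with
$A \cap Y$ in place of $A \setminus E_\Lambda$. For $t = 0$ it follows
from Theorem~\ref{thm:poisson} and \ref{fact:choquet}.

For $t > 0$ we use the well-known method of intersecting with an
independent random set, see for instance \cite{Peres}. Let $U$ be a ball
that includes the $1$-neighbourhood of $A$, let $\gamma_d$ be the volume
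of the unit ball, and let
\[
\mathrm{d}\Lambda' =
\frac{t}{\gamma_d} \, \mathbf{1}_U(z) \, r^{-d-1} \dd z \dd r.
\]
For $r \geq |x - y|$ the volume of $B(x, r) \cap B(y, r)$ is
$\gamma_d r^d + O(|x - y| r^{d-1})$, and for $r \leq |x - y|/2$ it is
zero. Hence $G_{\Lambda'}(x, y) \asymp |x - y|^{-t}$ on $A \times A$,
with constants depending on $U$ and $t$. Both $\Lambda'$ and
$\Lambda + \Lambda'$ are $D'$-regular for some $D'$, and
$G_{\Lambda + \Lambda'} = G_\Lambda G_{\Lambda'}$.

Let $Y'$ be the uncovered set of an independent process with intensity
$\Lambda'$. By the case $t = 0$ applied to $\Lambda'$, every Souslin set
$F \subset A$ satisfies
\begin{equation} \label{eq:test}
C_t(F) > 0 \quad \Longleftrightarrow \quad
\Prob(F \cap Y' \neq \emptyset) > 0.
\end{equation}
By the same case applied to $\Lambda + \Lambda'$, the set
$A \cap Y \cap Y'$ is non-empty with positive probability if and only if
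$\capa_{G_\Lambda^{(t)}} A > 0$. The lemma follows from Fubini's theorem
and \eqref{eq:test} with $F = A \cap Y$.
\end{proof}

Events such as $\{A \cap Y \cap Y' \neq \emptyset\}$ are projections of
Souslin sets, and thus measurable. By \eqref{eq:test} and Fubini's
theorem, the events in the lemma and in Theorem~\ref{thm:dim} are then
measurable as well.

The balls $\overline{B}(\omega_n, r_n)$ will be squeezed between two
Poisson processes. Define $N \colon [0, \infty) \to (0, \infty]$ by
$N(r_n) = n$, by linear interpolation between these points, by
$N(r) = r_1/r$ for $r \geq r_1$, and by $N(0) = \infty$. Since
$-N' = 1/(r_n - r_{n+1})$ on $(r_{n+1}, r_n)$, condition
\eqref{eq:regular} shows that $-N'$, taken right-continuous, satisfies
\eqref{eq:h} after $D$ has been increased. Integrating this gives
$N(r) \leq D N(2r)$. Let
\[
N^\pm = N \pm \bigl( (1 + N)^{2/3} - 1 \bigr).
\]
The ratio of the derivatives of $N^\pm$ and $N$ lies in $[1/3, 5/3]$, so
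the measures $\Lambda^\pm = \mu \times (-\mathrm{d}N^\pm)$ are
$5D$-regular. Their kernels are
\[
G_\pm(x, y) = \exp \int N^\pm(|z - x| \vee |z - y|) \dd\mu(z).
\]
The kernel $G_\mu$ is given by the same formula with $\#\{n; \, r_n > r\}$
in place of $N^\pm(r)$, and this number differs from $N(r)$ by at most
$1$. Thus
\begin{equation} \label{eq:kernels}
e^{-1} G_- \leq G_\mu \leq e G_+
\qquad \text{and} \qquad
G_+(x, y) \leq e^{2W(x)} G_-(x, y),
\end{equation}
where $W(x) = \int N(|z - x|)^{2/3} \dd\mu(z)$.

\begin{lemma} \label{lem:samenull}
For every $t \geq 0$, the kernels $G_-^{(t)}$, $G_\mu^{(t)}$ and
$G_+^{(t)}$ have the same sets of capacity zero.
\end{lemma}

\begin{proof}
Let $\sigma$ be a compactly supported probability measure with finite
energy for $G_-^{(t)}$. Then $I = I_{G_-}(\sigma)$ is finite too. It will
be shown that $W < \infty$ $\sigma$-a.e. This suffices by
\eqref{eq:kernels}, since $\sigma$ can then be restricted to a compact
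set of positive measure on which $W$ is bounded.

Let $\delta_j = r_{2^j}$ and
$F_j = \{x; \, \mu(B(x, \delta_j)) > 2^{-3j/4}\}$. A maximal disjoint
family of balls $B(x_i, \delta_j)$ with $x_i \in F_j$ has at most
$2^{3j/4}$ members, and the balls $B(x_i, 2\delta_j)$ cover $F_j$. For
$x, y \in B(x_i, 2\delta_j)$,
\[
\log G_-(x, y) \geq N^-(3\delta_j) \, \mu(B(x_i, \delta_j))
\geq \kappa 2^{j/4},
\]
where $\kappa = 1/(3D^2)$. Hence
\[
\sigma(F_j) \leq 2^{3j/4} \bigl( I \exp(-\kappa 2^{j/4}) \bigr)^{1/2},
\]
which is summable. Thus $\sigma$-a.e.\ $x$ lies in only finitely many
$F_j$, and for such $x$,
\[
W(x) \leq 1 + \sum_{j=0}^\infty 2^{2(j+1)/3} \mu(B(x, \delta_j))
< \infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cover} and~\ref{thm:dim}]
Let $\Gamma_1 < \Gamma_2 < \ldots$ be a Poisson process of unit rate on
$(0, \infty)$, independent of $(\omega_n)$, and define $R_n^\pm$ by
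$N^\pm(R_n^\pm) = \Gamma_n$. By the mapping and marking theorems, the
balls $B(\omega_n, R_n^\pm)$ form a Poisson process with intensity
$\Lambda^\pm$. Almost surely $\Gamma_n = n + o(n^{2/3})$, so that for
large $n$,
\[
N^-(r_n) < \Gamma_n < N^+(r_n), \qquad \text{that is,} \qquad
R_n^- < r_n < R_n^+.
\]
Consequently $E_{\Lambda^-} \subset E \subset E_{\Lambda^+}$ almost
surely.

If $\capa_{G_\mu^{(t)}} A = 0$, then Lemmas~\ref{lem:poissonlimsup}
and~\ref{lem:samenull} show that almost surely
$C_t(A \setminus E) \leq C_t(A \setminus E_{\Lambda^-}) = 0$. Otherwise
they show that
$C_t(A \setminus E) \geq C_t(A \setminus E_{\Lambda^+}) > 0$ with
positive probability. The set $E$ is unchanged if finitely many centres
are moved, so the probability that $C_t(A \setminus E) > 0$ is then $1$
by Kolmogorov's zero--one law. Finally, the formula for the dimension
follows from Frostman's theorem, by which
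$\dimh F = \sup\{t; \, C_t(F) > 0\}$ for every non-empty Souslin set $F$,
applied along rational $t$.
\end{proof}

\section{Proofs to Example~\ref{example}} \label{sec:example}

In this section, constants may depend on the similarities and on $a$, $c$
and $t$. The radii are regular since $r_n - r_{n+1} \asymp r_n/n$. Write
$S_n g = \sum_{j<n} g \circ T^j$, and let $K_n(x)$ be the cylinder of
order $n$ that contains $x$.

The functions $\varphi$ and $\chi$ are positive and Lipschitz continuous
on $K$. We use the following facts about Lipschitz functions $g$ and
$\psi$ on $K$, see \cite{Bowen} and \cite{Ruelle}. The Gibbs measure
$\nu_g$ satisfies
$\nu_g(K_n(x)) \asymp \exp(S_n g(x) - n\Ptop(g))$, uniformly for $g$ in a
bounded set of Lipschitz functions. The function
$u \mapsto \Ptop(g + u\psi)$ is analytic, with derivative
$\int \psi \dd\nu_g$ at $0$. Since the dimension of $\nu$ is its entropy
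divided by its Lyapunov exponent,
\[
\dimh \nu = c_* \gamma, \qquad \text{where} \qquad
\gamma = \int \varphi \dd\nu \Big/ \int \chi \dd\nu.
\]

\subsection{The kernel}

Inverting the formula for $r_n$ gives, as $r \to 0$,
\[
N(r) = c r^{-s} \Bigl( 1 - \frac{a}{s \log(1/r)}
+ O\bigl( (\log r)^{-2} \bigr) \Bigr).
\]
Let $\ell_j = S_{j+1}\chi(x)$, which is comparable to $j + 1$, and let
\[
v_n(x) = c \sum_{j<n} \varphi(T^j x) \Bigl( 1 - \frac{a}{s \ell_j} \Bigr).
\]
Suppose that $y \in K_n(x) \setminus K_{n+1}(x)$. If $j < n$ and
$z \in K_j(x) \setminus K_{j+1}(x)$, then
$\log(1/|z - x|) = \ell_j + O(1)$, and $|z - y|/|z - x| - 1$ is
exponentially small in $n - j$. Moreover, by self-similarity,
\[
\int_{K_j(x) \setminus K_{j+1}(x)} |z - x|^{-s} \dd\mu(z)
= \varphi(T^j x).
\]
The centres in $K_n(x)$ contribute $O(1)$ to $\log G_\mu(x, y)$, because
$|z - x| \vee |z - y| \geq |x - y|/2$ and
$\mu(K_n(x)) \asymp |x - y|^s$. Summing over $j$ shows that
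\[
\log G_\mu(x, y) = v_n(x) + O(1).
\]

For a cylinder $w$ of order $n$, let $b(w)$ be the value of
$\exp(v_n + t S_n \chi)$ at some point of $w$. The choice of point
affects this only by a bounded factor. The increments $v_{n+1} - v_n$ are
bounded, and for large $n$ they exceed a positive constant. Hence on
$K \times K$ the kernel $G_\mu^{(t)}(x, y)$ is comparable to the sum of
$b(w)$ over the cylinders that contain $x$ and $y$. (Both are infinite if
$x = y$.) For every probability measure $\sigma$ on $K$, the
Cauchy--Schwarz inequality then gives
\begin{equation} \label{eq:cylinders}
I_{G_\mu^{(t)}}(\sigma) \asymp
\sum_n \sum_{|w| = n} b(w) \sigma(w)^2 \geq \sum_n \frac{1}{Z_n},
\qquad \text{where} \quad Z_n = \sum_{|w| = n} \frac{1}{b(w)}.
\end{equation}

Note that $v_n = c S_n \varphi + O(\log(n + 1))$. If
$\Ptop(-c\varphi - t\chi) < 0$ then $Z_n \to 0$, so $K$ has capacity
zero. If $\Ptop(-c\varphi - t\chi) > 0$ and $\sigma$ is the Gibbs measure
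of $-c\varphi - t\chi$, then $b(w)\sigma(w)$ is exponentially small in
$|w|$, so $K$ has positive capacity. By Theorems~\ref{thm:cover}
and~\ref{thm:dim}, this proves the statements for $c \neq c_*$.

\subsection{The critical constant}

Let $c = c_*$ and $t = 0$. Put $\psi = \varphi - \gamma\chi$, so that
$\int \psi \dd\nu = 0$, and let
\[
H = \sum_{j=1}^\infty \frac{|S_j \psi|}{j^2}.
\]

\begin{lemma} \label{lem:H}
For every $\tau > 0$, the function $e^{\tau H}$ is $\nu$-integrable.
\end{lemma}

\begin{proof}
The function $u \mapsto \Ptop(-c_*\varphi + u\psi)$ and its derivative
vanish at $0$. Thus for $u$ in any bounded interval,
\[
\int e^{u S_j \psi} \dd\nu \asymp e^{j \Ptop(-c_* \varphi + u\psi)}
\leq e^{C j u^2}.
\]
Let $\zeta = \sum_j j^{-3/2}$. By convexity of the exponential function,
\[
\int e^{\tau H} \dd\nu \leq \sum_{j=1}^\infty \frac{j^{-3/2}}{\zeta}
\int \exp \bigl( \tau \zeta j^{-1/2} |S_j \psi| \bigr) \dd\nu,
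\]
and the integrals on the right are bounded uniformly in $j$.
\end{proof}

Since $\ell_j - \ell_{j-1} = \chi(T^j x)$,
\[
\sum_{j<n} \frac{\chi(T^j x)}{\ell_j} = \log n + O(1)
\qquad \text{and} \qquad
\sum_{j<n} \frac{\psi(T^j x)}{\ell_j} = O(1 + H(x)),
\]
where the second estimate follows by summation by parts. Let
$\theta = a c_* \gamma / s = a \dimh \nu / s$. Then
$v_n = c_* S_n \varphi - \theta \log n + O(1 + H)$, and the Gibbs
property of $\nu$ shows that for $|w| = n \geq 1$,
\begin{equation} \label{eq:critical}
b(w) \nu(w) = n^{-\theta} e^{O(1 + H(x))}
\qquad \text{for every } x \in w \text{ with } H(x) < \infty.
\end{equation}

By \eqref{eq:critical} and Lemma~\ref{lem:H},
$Z_n \lesssim n^\theta \int e^{CH} \dd\nu \lesssim n^\theta$. If
$\theta \leq 1$, it follows from \eqref{eq:cylinders} that $K$ has
capacity zero. If $\theta > 1$, let $\sigma$ be the normalised
restriction of $\nu$ to a compact set of positive measure on which $H$ is
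bounded. Then \eqref{eq:critical} gives
$\sum_{|w| = n} b(w) \sigma(w)^2 \lesssim n^{-\theta}$, so $\sigma$ has
finite energy. By Theorem~\ref{thm:cover}, the set $K$ is almost surely
covered if and only if $\theta \leq 1$, that is, if and only if
$a \leq s / \dimh \nu$. \qed

\end{document}
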